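# Light-Cone Sum Rules for the Electromagnetic Form Factors of the Nucleon at Next-to-Leading Order to All Twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ corrections to the light-cone sum rules for the Dirac and Pauli form factors of the nucleon at every twist, for the contributions fixed by the couplings $f_N$ and $\lambda_1$. The result is a finite sum of Bessel integrals, exact in the nucleon mass. We give it for the isospin-1/2 leading-twist current, for which only tree-level sum rules were available, and for the Ioffe current, for which radiative corrections were known through twist four. The derivation uses conformal symmetry to reduce the sum over twists to the angular distribution of the charge emitted by a three-quark source.

---

**1.** Elastic electron–nucleon scattering measures the Sachs form factors $G_M=F_1+F_2$ and $G_E=F_1-Q^2F_2/(4m^2)$, where $m$ is the nucleon mass and $Q^2=-q^2$. The Dirac and Pauli form factors are defined by

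$$
\langle P-q|j_\mu(0)|P\rangle=\bar N(P-q)\Big[\gamma_\mu F_1-\frac{i\sigma_{\mu\nu}q^\nu}{2m}F_2\Big]N(P). \tag{1}
$$

At a few GeV$^2$ they receive large soft contributions. Light-cone sum rules (LCSRs) express these in terms of nucleon distribution amplitudes [1].

Lenz, Wittmann and Stein [2] removed a large isospin violation from the sum rules of [1] by introducing a pure isospin-1/2 current. Their calculation was done at tree level, with asymptotic amplitudes up to twist six. Later work favoured the Ioffe current [3]. For that current the $O(\alpha_s)$ corrections were obtained at twist three in [4], and at twists three and four by Anikin, Braun and Offen [5]. To our knowledge, [5] remains the most accurate calculation. Recent progress [6] concerns the hard contribution.

Twist four is not a natural place to stop. Higher twists are suppressed only by $m^2/M_B^2$, where the Borel parameter is $M_B^2\approx2$ GeV$^2$. Moreover, with the current of [2], the leading tree-level term of $F_1$ at large $Q^2$ has twist five.

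In this letter we remove the truncation in twist at next-to-leading order, for both currents. We keep the three-quark operators without derivatives, together with all their total derivatives. In other words, we keep two complete conformal families and omit all others. This is the conformally covariant form of the asymptotic approximation. At tree level its twist-three and twist-four amplitudes are those of [5] with all shape parameters set to zero. The result is Eq. (18) with Tables 2 and 3.

Several ideas are taken from earlier work. Braun, Ji and Manashov [7] used the conformal operator product expansion (OPE) to sum kinematic corrections in two-photon processes. Charge flux operators, and the map between a null plane and null infinity, are discussed by Hofman and Maldacena [8]. Bessel representations of form factors are familiar from holography [9]. Tree-level double spectral densities for the nucleon go back to [10]. Baryon correlators have been assembled from two-line building blocks before, for example in [11].

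**2.** We consider, for massless quarks and with $z^2=qz=0$,

$$
T=i\int d^4x\,e^{iqx}\langle0|T\{\eta(0)\,z^\mu j_\mu(x)\}|P\rangle . \tag{2}
$$

Here $\eta$ is either the current of [2] or the plus component of the Ioffe current:

$$
\eta_T=\tfrac23\epsilon^{ijk}\big([u^iC\,z\!\!\!/\,u^j]\gamma_5z\!\!\!/\,d^k-[u^iC\,z\!\!\!/\,d^j]\gamma_5z\!\!\!/\,u^k\big),\qquad
\eta_S=\epsilon^{ijk}[u^iC\gamma_\mu u^j]\,z\!\!\!/\,\gamma_5\gamma^\mu d^k .
$$

We write $a^+=za$. For a transverse momentum $Q$ given to the nucleon along the first axis, the light-front helicity amplitudes of $j^+/2P^+$ are $F_1$ without flip, $-QF_2/2m$ for $\downarrow\to\uparrow$, and $+QF_2/2m$ for $\uparrow\to\downarrow$.

The same projections of the discontinuity of (2) in $s=(P-q)^2$ define spectral densities $\rho_{1,2}$. We normalize them so that the nucleon contributes $F_i\,\delta(s-m^2)$. The usual duality assumption, with threshold $s_0$, gives

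$$
F_i(Q^2)=\int_0^{s_0}ds\;e^{(m^2-s)/M_B^2}\,\rho_i(s,Q^2). \tag{3}
$$

Our task is to calculate $\rho_i$ to first order in

$$
c=\frac{\alpha_s}{6\pi}.
$$

**(a)** By parity it suffices to take the part of $\eta$ with two right-handed quarks, labelled 1 and 3, and one left-handed quark, labelled 2. Chirality is conserved along each line. The coupling $\lambda_2$, which belongs to three quarks of equal chirality, therefore cannot appear, and the $\lambda_2$ term of [2] has no counterpart below.

For a given axis, let $|0\rangle$ be the spinor of a quark moving along it and $|1\rangle$ the other spinor. We take $(|0\rangle,|1\rangle)=(\uparrow,\downarrow)$ for right-handed quarks and $(\downarrow,-\!\uparrow)$ for left-handed ones. For the third axis these are the plus and minus components.

The pair (13) forms a triplet $T$, with $a=0,1,2$ indices equal to 1, or a singlet $S=(|0\rangle|1\rangle-|1\rangle|0\rangle)/\sqrt2$. We denote the components of the three-quark operators by $|ab\rangle$ and $|Sb\rangle$, where $b$ refers to quark 2. Let $\ell$ be the total number of indices equal to 1. The currents $\eta_T$ and $\eta_S$ are the components $f=|00\rangle$ and $f=|S0\rangle$. The scaling dimensions are $7/2+p$, with [12]

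$$
p_T=1+2c,\qquad p_S=1-6c .
$$

In the order (1,3,2), the isospin-1/2 flavour states are $(2uud-udu-duu)/\sqrt6$ for $T$ and $(udu-duu)/\sqrt2$ for $S$. In $T$, the mean values of $e_1+e_3$ and $e_2$ are

$$
E_R=\tfrac13(5e_u+e_d),\qquad E_L=\tfrac13(e_u+2e_d).
$$

In $S$ they are $e_u+e_d$ and $e_u$. The $T$–$S$ element of $e_1-e_3$ is $-(e_u-e_d)/\sqrt3$. The total charge is $e_N=2e_u+e_d$, and the neutron follows from $e_u\leftrightarrow e_d$.

Up to a common factor, the matrix elements of the operators for a nucleon at rest are

$$
\psi_\uparrow=|00\rangle+\tfrac1{\sqrt2}|11\rangle+\tfrac r{\sqrt6}|S1\rangle,\qquad
\psi_\downarrow=\tfrac1{\sqrt2}|10\rangle+|21\rangle-\tfrac r{\sqrt6}|S0\rangle . \tag{4}
$$

The coefficients within each family follow from spin 1/2. The ratio $r=\lambda_1/f_N$ is in the standard convention, in which the twist-four amplitude $\Phi_4$ is normalized to $(f_N+\lambda_1)/2$. We take $r$ at the scale $\mu=m$, in the scheme of Kränkl and Manashov [12] that is also used in [5].

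**(b)** Correlators of gauge-invariant operators are conformally covariant up to terms proportional to the $\beta$ function [7,13]. Here such terms start at $O(\alpha_s^2)$. Different conformal families are orthogonal. The OPE coefficient of the family of an operator $O$ is therefore the ratio of $\langle\eta\,j\,\bar O\rangle$ to $\langle O\bar O\rangle$.

Let $\Omega$ be the spectral matrix of $\langle O\bar O\rangle$ at rest and at $P^2=m^2$. We may then replace the nucleon in (2) by the perturbative state created by the source $\Omega^{-1}\psi$, since this state has the matrix elements (4).

Fix $P^+$. Let $K$ be the special conformal generator that shifts $x^+$ by $(x^+)^2$, and let $\mathbf G$ be the transverse Galilean boosts. Normalize them so that, for free partons,

$$
\zeta^2\equiv K-\mathbf G^2=\sum_i x_i\mathbf b_i^2 ,
$$

where $\mathbf b_i$ is the distance from the centre of momentum. The operator $\zeta^2$, the squared mass $M^2$ and their commutator generate $sl(2,\mathbb R)$. In an irreducible component,

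$$
M^2=-\partial_\zeta^2-\zeta^{-1}\partial_\zeta+\nu^2/\zeta^2 ,
$$

with eigenfunctions $J_\nu(M\zeta)$. Conversely, $\zeta^2$ is the same Bessel operator in the variable $M$.

To find $\nu$, note that dilatations and longitudinal boosts force the state created by an operator component to have a wave function proportional to $M^{p+\ell}$. The generator $K$ annihilates $\bar O(0)|0\rangle$, and $\mathbf G$ lowers $\ell$ by one. Hence $\zeta^2$ maps each component to the one with $\ell-2$ and the same helicity, or to zero. The Hermitian matrix $\nu^2$ is thus triangular in the component basis, with diagonal entries $(p+\ell)^2$. Its eigenvectors are the components orthogonalized with $\Omega$ in order of increasing $\ell$, and

$$
\nu=p+\ell . \tag{5}
$$

We call these eigenvectors channels and write $\Omega^{-1}\psi=\sum_b\phi_b$ for the decomposition into channels. Each current $f$ is annihilated by $\mathbf G$ and lies in a single channel. We reserve $\nu$ for its index.

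Since $q^+=0$, only $\int dx^-j^+$ enters the discontinuity. On the plane $x^+=0$, both $K$ and $\mathbf G$ slide each light ray along itself, so they commute with this integral. By scale invariance the current therefore acts as multiplication by a matrix $g_{ab}(\zeta\mathbf q)$, where $\mathbf q$ is the transverse momentum it supplies.

We read off $g$ from the late-time limit. A parton that moves in the rest-frame direction $n=(\theta,\varphi)$ is then found at

$$
\mathbf b=\zeta\mathbf v,\qquad \mathbf v=\tan(\theta/2)\,(\cos\varphi,\sin\varphi).
$$

The current therefore measures the charge flux $w(n)$, which we normalize so that its angular average is $e_N\Omega$. The outgoing wave in $J_\nu$ carries the phase $e^{-i\pi\nu/2}$. Thus $i^{\nu_a-\nu_b}g_{ab}$ is the Fourier transform of $w_{ab}$ with respect to $\mathbf v$.

Projecting on the mass eigenfunctions gives the spectral density of each helicity amplitude:

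$$
\rho=\frac1{2\psi_f}\Big(\frac s{m^2}\Big)^{\nu/2}\sum_b i^{\nu_b-\nu}\int_0^\infty\!\zeta\,d\zeta\,J_\nu(\sqrt s\,\zeta)J_{\nu_b}(m\zeta)\int\frac{dn}{4\pi}\,e^{i\zeta\mathbf q\cdot\mathbf v}\langle f|w(n)|\phi_b\rangle . \tag{6}
$$

Here $\psi_f=1$ for $\eta_T$ and $\psi_f=-r/\sqrt6$ for $\eta_S$. The prefactor is the mass dependence $M^\nu$ of the coupling of $\eta$.

The $T$–$S$ elements of $w$ have a phase from the timelike virtual correction, $(-M^2-i0)^{(p-1)/2}$ for each source. It cancels the non-integer part of $i^{\nu_b-\nu}$. We drop both and work with real $w$.

**(c)** It remains to calculate the flux. An $O(\alpha_s)$ graph involves at most two quark lines. In a baryon $\mathbf T_i\cdot\mathbf T_j=-2/3$ and $\mathbf T_i^2=4/3$, so the graphs confined to one line can be shared equally between the two pairs containing that line. Each pair is then a colour-singlet quark–antiquark correlator with $\alpha_sC_F/4\pi$ replaced by $c$.

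In position space the third line simply multiplies the pair. We therefore pass to imaginary time separation,

$$
\tilde w\propto\int d^4P\,e^{-2P^0}W(P,n),
$$

where $W$ is the flux for a source of momentum $P$. We use the spinor basis defined by the axis $n$.

Consider $N$ lines, with $p=N-2+\delta$ and $\delta$ the anomalous dimension. For mixed elements $p$ is the mean of the two values. With $n^\mu=(1,\vec n)$, put $t_1=nP$, $t_1t_2=P^2$ and $P_\perp=\sqrt{t_1}\,\omega$, where $\omega$ is complex. Then

$$
2P^0=t_1+t_2+|\omega|^2,\qquad d^4P\propto t_1\,dt_1dt_2\,d^2\omega,\qquad W=(P^2)^{p+1}t_1^{-2}\,LwL^\dagger .
$$

On each line the boost $L$ acts as $|0\rangle\to\sqrt{t_2}\,|0\rangle$ and $|1\rangle\to\sqrt{t_1}\,|1\rangle+\omega|0\rangle$, with $\omega^*$ for left-handed quarks. The three integrations give

$$
\tilde w=\Gamma(p+1+\hat\ell)\;e^{\mathcal D}\;\Gamma(p+2+N-\hat\ell)\;w, \tag{7}
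$$

$$
\mathcal DX=A_RA_LX+A_RXA_R^\dagger+A_LXA_L^\dagger+XA_R^\dagger A_L^\dagger .
$$

Here $A_i=|0\rangle\langle1|$ acts on line $i$, and $A_{R,L}$ are its sums over right- and left-handed lines. The operator $\hat\ell$ multiplies $|A\rangle\langle B|$ by $(\ell_A+\ell_B)/2$. Since $\mathcal D$ is nilpotent, (7) is easily inverted.

We drop Euler's constant when expanding $\Gamma$ functions. This relates $w$ at $\mu^2=P^2$ to $\tilde w$ at $\mu=2e^{-\gamma_E}/|x|$. A free line has two-point function 1 and flux $1+Z$, where $Z=|0\rangle\langle0|-|1\rangle\langle1|$.

At this scale the $\overline{\rm MS}$ correlators of scalar, vector and tensor currents equal their free values times $1+(2,3,6)c$ [14]. The anomalous dimensions are $\delta=(-6,0,2)c$.

We convert these to the scheme of [12]. In $d=4-2\epsilon$ its vertex counterterm for a pair is $c(4+\Gamma_2)/4\epsilon$, where $\Gamma_2=(d-2k)^2-d$ on an antisymmetrized product of $k$ Dirac matrices. The $\overline{\rm MS}$ counterterm is $c(4-2k)^2/4\epsilon$. The operator is thus rescaled by $1+(\frac72-2k)c$, and the two-point functions become

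$$
S:\ 1+9c,\qquad V:\ 1+6c,\qquad T:\ 1+5c . \tag{8}
$$

Let $y$ be the rest-frame flux of a pair, with the first index belonging to the detected quark. At tree level its only entry is the diagonal one, $y_{01}=1$. The other diagonal entries are finite real-emission integrals.

Set $P^2=1$, and label the detected quark, its partner and the gluon by $1,2,k$. For equal quark helicities and source spinors $a,b$, the amplitudes for the two gluon helicities are, up to phases and the coupling,

$$
\frac{\langle a1\rangle\langle b2\rangle\langle12\rangle}{\langle1k\rangle\langle k2\rangle},\qquad
\frac{\langle ak\rangle\langle b2\rangle}{[1k]}+\frac{\langle a1\rangle\langle b|P|1]}{[1k][2k]} .
$$

With $x_1=1-s_{2k}$, the moduli $|\langle a1\rangle|^2$, $|\langle a2\rangle|^2$, $|\langle ak\rangle|^2$ are

- $x_1,\ s_{1k}s_{2k}/x_1,\ s_{12}s_{2k}/x_1$ for component 0;
- $0,\ s_{12}/x_1,\ s_{1k}/x_1$ for component 1.

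In addition, $\langle b|P|1]=0$ for component 0. Writing $\int=\int_0^1dx_1\int_0^{x_1}ds_{12}$, we find

$$
y_{11}=2c\!\int\!\frac{s_{12}}{x_1^2}=c,\qquad
y_{10}=2c\!\int\!\frac{s_{1k}s_{2k}}{x_1^2}=\frac c2,\qquad
y_{00}=2c\!\int\! s_{12}\Big(1+\frac{s_{2k}^2}{x_1^2}\Big)=\frac{2c}3 . \tag{9}
$$

The first two values also hold for opposite helicities, because only emission from the detected quark survives when $\langle a1\rangle=0$. In that case the pair is a conserved vector current, so $y$ annihilates $|00\rangle+|11\rangle$. This gives $y_{00}=-y_{00,11}=c$ in place of the third value.

The entries containing virtual corrections follow from charge conservation. For each spin, the mean of the diagonal elements of $\tilde y$ must equal (8). Using (7) with $N=2$, we obtain $y_{01}=1+\frac72c$ for opposite helicities. For equal helicities, the states with zero spin projection have

$$
y_{TT}=\tfrac12-c,\qquad y_{SS}=\tfrac12+12c,\qquad y_{TS}=\tfrac12(y_{TT}+y_{SS})-y_{10}=\tfrac12+5c .
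$$

The transforms are as follows.

- For equal helicities, $\tilde y=(2+8c,\,1+5c,\,2c)$ on the triplet, $\tilde y_{SS}=1+9c$ and $\tilde y_{TS}=1+5c$.
- For opposite helicities, $(\tilde y_{00},\tilde y_{01},\tilde y_{10},\tilde y_{11})=(2+12c,\,2+8c,\,2c,\,2c)$ and $\tilde y_{00,11}=-c$.

Divide by the square roots of the two-point functions on both sides. The first case becomes $1+(1-2c)Z_1$. The second has the additional term $c(Z_2+Z_1Z_2-A_1A_2-A_1^\dagger A_2^\dagger)$. Summing over pairs gives the baryon flux

$$
\tilde w=\kappa^{1/2}\sum_ie_i\Big[1+(1-4c)Z_i+c\sum_j{}'\big(Z_j+Z_iZ_j-A_iA_j-A_i^\dagger A_j^\dagger\big)\Big]\kappa^{1/2}. \tag{10}
$$

The primed sum runs over quarks whose chirality is opposite to that of $i$. By (8), the baryon two-point functions are $\kappa_T=1+17c$ and $\kappa_S=1+21c$.

**(d)** We now invert (7) with $N=3$. In the $TT$ block put

$$
d_{ab}=|ab\rangle\langle ab|,\qquad o=\sqrt2\,(|00\rangle\langle11|+{\rm h.c.}),\qquad o'=\sqrt2\,(|10\rangle\langle21|+{\rm h.c.}).
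$$

Then $\mathcal Dd_{00}=0$ and

$$
\begin{aligned}
&\mathcal Dd_{10}=2d_{00},\quad \mathcal Dd_{01}=d_{00},\quad \mathcal Dd_{20}=2d_{10},\quad \mathcal Do=4d_{00},\quad \mathcal Do'=4d_{10}+2o,\\
&\mathcal Dd_{11}=2d_{01}+d_{10}+o,\qquad \mathcal Dd_{21}=2d_{11}+d_{20}+o'.
\end{aligned} \tag{11}
$$

The result is given in Table 1, in units of

$$
\Omega_T=\frac{\kappa_T}{\Gamma(3+2c)\,\Gamma(6+2c)} .
$$

In these units $\Omega$ equals $p_T$ on spin 1/2 and $p_T+3$ on spin 3/2.

*Table 1. The $TT$ block of the flux.*

| term | coefficient of $E_R$ | coefficient of $E_L$ |
|---|---|---|
| $d_{00}$ | $\frac43+\frac{28}9c$ | $\frac43+\frac{58}9c$ |
| $d_{10}$ | $\frac{10}3+\frac{52}9c$ | $\frac{10}3+\frac{172}9c$ |
| $d_{01}$ | $\frac{20}3-\frac{166}9c$ | $10c$ |
| $d_{11}$ | $\frac{20}3-\frac{166}9c$ | $\frac{40}3c$ |
| $d_{20}$ | $20c$ | $\frac{40}3-\frac{512}9c$ |
| $d_{21}$ | $20c$ | $20c$ |
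| $o$ | $-\frac53+\frac{83}{18}c$ | $-5c$ |
| $o'$ | $-10c$ | $-\frac{40}3c$ |

The $SS$ block is

$$
w=\Omega_S(e_N+\chi Z_2),\qquad \Omega_S=\frac{\kappa_S}{\Gamma(3-6c)\Gamma(5-6c)},\qquad
\chi=\big(\tfrac23-\tfrac{14}3c\big)e_u-\big(\tfrac13-\tfrac23c\big)e_d . \tag{12}
$$

The mixed block has $p=1-2c$ and maps

$$
\begin{aligned}
|S0\rangle&\to B\big[(2-5c)|10\rangle-2\sqrt2\,c\,|21\rangle\big],\\
|S1\rangle&\to B\big[(4-22c)|11\rangle-\sqrt2\,(1-\tfrac{13}2c)|00\rangle\big],
\end{aligned}
\qquad
B=-\frac{e_u-e_d}{\sqrt3}\,\frac{1+19c}{\Gamma(4-2c)\Gamma(5-2c)} . \tag{13}
$$

It enters (6) through the two combinations

$$
\Lambda_T=-\frac{rB}{\sqrt3\,\Omega_S}=\frac r9\Big(1-\frac{47}3c\Big)(e_u-e_d),\qquad
\Lambda_S=-\frac{\sqrt3\,B}{r\,\Omega_T}=\frac5{3r}\Big(1+\frac{87}5c\Big)(e_u-e_d). \tag{14}
$$

Next we decompose $\Omega^{-1}\psi$ into channels. Each $S$ component is a channel by itself. In the $T$ family, $\langle00|\Omega|00\rangle=(p_T+1)\Omega_T$ and $\langle10|\Omega|10\rangle=(p_T+2)\Omega_T$. With $\psi^T$ the $T$ part of (4), the channels $\phi_\ell$ are therefore, in units of $1/\Omega_T$,

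$$
\phi_0=\frac{|00\rangle}{p_T+1},\qquad \phi_2=\frac{\psi^T_\uparrow}{p_T}-\phi_0,\qquad
\phi_1=\frac{|10\rangle}{\sqrt2\,(p_T+2)},\qquad \phi_3=\frac{\psi^T_\downarrow}{p_T}-\phi_1 . \tag{15}
$$

These vectors refer to the third axis, whereas $w$ is given in the basis of $n$. With $u=\cos^2(\theta/2)$, $\bar u=1-u$ and $\varphi=0$, the change of basis on every line is

$$
|0\rangle\to\sqrt u\,|0\rangle-\sqrt{\bar u}\,|1\rangle,\qquad |1\rangle\to\sqrt{\bar u}\,|0\rangle+\sqrt u\,|1\rangle .
$$

For example, in terms of the entries of Table 1,

$$
\langle00|w|00\rangle=w_{00}u^3+(2w_{10}+w_{01}+4w_o)u^2\bar u+(2w_{11}+w_{20}+4w_{o'})u\bar u^2+w_{21}\bar u^3 . \tag{16}
$$

Every non-flip element is a polynomial in $u$. Every flip element is a polynomial times $\sqrt{u\bar u}\,e^{\mp i\varphi}$.

Let $h_b(u)=\sum_kh_{bk}u^k$ be the polynomial in $\langle f|w|\phi_b\rangle/\psi_f$, multiplied by its sign from (6) and from the definition of $\rho_i$. This sign is $i^{\ell_b-\ell_f}$ for $\rho_1$. For $\rho_2$ it is $-i^{\ell_b-\ell_f+1}$ with $\eta_T$ and $+i^{\ell_b-\ell_f+1}$ with $\eta_S$.

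With $v=\sqrt{\bar u/u}$, the remaining angular integrals are

$$
\int_0^1\!du\,u^kJ_0(tv)=\frac{2(t/2)^{k+1}}{(k+1)!}K_{k+1}(t),\qquad
\int_0^1\!du\,\sqrt{u\bar u}\;u^kJ_1(tv)=\frac{2(t/2)^{k+2}}{(k+2)!}K_{k+1}(t). \tag{17}
$$

The final sum rules are Eq. (3) with

$$
\boxed{\;\rho_i=\Big(\frac s{m^2}\Big)^{\nu/2}\sum_{b,k}\frac{h_{bk}}{(k+i)!}\int_0^\infty\!\zeta\,d\zeta\,(m\zeta)^{i-1}J_\nu(\sqrt s\,\zeta)\,J_{\nu_b}(m\zeta)\Big(\frac{Q\zeta}2\Big)^{k+1}K_{k+1}(Q\zeta)\;} \tag{18}
$$

for $i=1,2$. The sum over $b$ runs over the rows of Table 2 or Table 3 with the given $i$. Each entry is multiplied by the factor in its row.

*Table 2. The current $\eta_T$ of Ref. [2], with $\nu=1+2c$.*

| $i$ | $\nu_b$ | factor | $h_{b0}$ | $h_{b1}$ | $h_{b2}$ | $h_{b3}$ |
|---|---|---|---|---|---|---|
| 1 | $1+2c$ | $E_R$ | $10c$ | $\frac{20}3-\frac{586}9c$ | $-10+\frac{308}3c$ | $4-\frac{140}3c$ |
| 1 | $1+2c$ | $E_L$ | $10c$ | $\frac{20}3-\frac{706}9c$ | $-10+\frac{413}3c$ | $4-\frac{200}3c$ |
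| 1 | $3+2c$ | $E_R$ | $0$ | $-\frac{25}3c$ | $-3+\frac{95}2c$ | $4-\frac{140}3c$ |
| 1 | $3+2c$ | $E_L$ | $\frac{10}3c$ | $\frac{10}3-\frac{488}9c$ | $-8+\frac{364}3c$ | $4-\frac{200}3c$ |
| 1 | $3-6c$ | $\Lambda_T$ | $2c$ | $2-21c$ | $-3+\frac{51}2c$ | $0$ |
| 2 | $2+2c$ | $E_R$ | $\frac{20}9-\frac{476}{27}c$ | $-5+\frac{91}2c$ | $\frac83-\frac{272}9c$ | $0$ |
| 2 | $2+2c$ | $E_L$ | $-\frac{20}3c$ | $-\frac{10}3+\frac{433}9c$ | $\frac83-\frac{392}9c$ | $0$ |
| 2 | $4+2c$ | $E_R$ | $-\frac{10}9+\frac{223}{27}c$ | $2-\frac{29}3c$ | $\frac83-\frac{272}9c$ | $0$ |
| 2 | $4+2c$ | $E_L$ | $-\frac{10}3c$ | $-\frac43+\frac{286}9c$ | $\frac83-\frac{392}9c$ | $0$ |
| 2 | $2-6c$ | $\Lambda_T$ | $-4+24c$ | $3-\frac{51}2c$ | $0$ | $0$ |

*Table 3. The Ioffe current, with $\nu=2-6c$.*

| $i$ | $\nu_b$ | factor | $h_{b0}$ | $h_{b1}$ | $h_{b2}$ |
|---|---|---|---|---|---|
| 1 | $2-6c$ | $1$ | $e_N-\chi$ | $2\chi$ | $0$ |
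| 1 | $2+2c$ | $\Lambda_S$ | $-\frac43+\frac{74}9c$ | $4-\frac{86}3c$ | $-2+\frac{55}3c$ |
| 1 | $4+2c$ | $\Lambda_S$ | $\frac23-\frac{43}9c$ | $-\frac83c$ | $-2+\frac{55}3c$ |
| 2 | $3-6c$ | $1$ | $2\chi$ | $0$ | $0$ |
| 2 | $1+2c$ | $\Lambda_S$ | $-4+28c$ | $3-\frac{57}2c$ | $0$ |
| 2 | $3+2c$ | $\Lambda_S$ | $2c$ | $3-\frac{57}2c$ | $0$ |

Equation (18) is accurate to first order in $c$. Keeping $c$ in the Bessel indices sums the logarithms generated by the anomalous dimensions, but it also produces incomplete terms of order $c^2$.

**3.** The twist expansion is recovered by expanding $J_{\nu_b}(m\zeta)$. A row starts at collinear twist $3+\ell_b$, and each further power of $m^2$ adds two units. Since $K_{k+1}(Q\zeta)$ falls as $e^{-Q\zeta}$, this expansion converges for every $s$ when $Q>m$.

The $O(\alpha_s)$ accuracy of [5] corresponds to the first term of this expansion in rows one, two and five of Table 3. The radiative corrections to all further terms, to the other three rows, and to the whole of Table 2 are, to our knowledge, new.

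The result passes several checks that were not used to derive it.

*Normalization.* For $i=1$, the integral $\int_0^1h_b\,du$ equals the charge in the channel of the current and vanishes in every other channel, including at order $c$. Thus $\rho_1\to e_N\,\delta(s-m^2)$ as $Q\to0$. This tests the Ward identity, although the sum rule itself is not meant for small $Q^2$.

*Tree level.* Put $x=Q^2/(s+Q^2)$ and $\bar x=1-x$. For $c=0$ and $m\to0$, Table 3 gives

$$
\rho_2\,ds=-\frac{40}r\,(e_u-e_d)\,\bar x^3\,|dx| .
$$

This agrees with the twist-three term in Eq. (45) of [5] for the amplitude $120f_Nx_1x_2x_3$.

*Hard gluon exchange.* For $m\to0$, Table 2 gives

$$
\rho_1\,ds=20\,\bar x^{2+2c}\Big\{E_R\Big[\big(1-\tfrac{51}{10}c\big)x\bar x+c\bar x^2+3cx^2\Big]+E_L\Big[\big(1-\tfrac{71}{10}c\big)x\bar x+c\bar x^2+6cx^2\Big]\Big\}|dx| . \tag{19}
$$

The terms of order $1/Q^4$ have cancelled between the four coefficients $h_{bk}$, as they must when only one gluon is exchanged. The leading term is $60c\,(E_R+2E_L)s^2/Q^6$.

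This term can be obtained independently from the pion sum rule of [15]. At large $Q^2$, an opposite-helicity pair with the asymptotic amplitude has the spectral density $6c/Q^2$. The third quark carries a momentum fraction $\xi<s/Q^2$ with weight $20\,\xi\,d\xi$. This yields $60c\,s^2/Q^6$ for each opposite-helicity partner. A right-handed quark has one such partner and the left-handed quark has two, in agreement with (19).

To see the size of the new terms, we restore the nucleon mass and expand (18) at large $Q^2$, using

$$
\int_0^\infty dt\,t^{2a-1}(t/2)^kK_k(t)=2^{2a-2}\,\Gamma(a)\Gamma(a+k).
$$

For the current $\eta_T$ the leading term is

$$
\begin{aligned}
\rho_1\simeq\frac s{Q^6}\Big(\frac s{Q^2}\Big)^{2c}\Big\{&m^2\Big[(20-72c)E_R+60cE_L-\tfrac43(1-22c)\Big(\frac{Q^2}{m^2}\Big)^{4c}(e_u-e_d)\,r\Big]\\
&+60c\,(E_R+2E_L)\,s\Big\}.
\end{aligned} \tag{20}
$$

At tree level this expression is entirely of twist five, so its radiative correction lies beyond any calculation through twist four. That correction is not small. For $\alpha_s=0.4$, the constant multiplying the $\lambda_1$ term is $1-22c\approx0.53$, and the logarithms offset it only in part at a few GeV$^2$.

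To summarize, we have obtained the $f_N$ and $\lambda_1$ contributions to the LCSRs for $F_1$ and $F_2$ at next-to-leading order, to all twists and exactly in the nucleon mass. The result holds for both the isospin-1/2 leading-twist current and the Ioffe current.

Its scope has three limits. First, quark–hadron duality is assumed in (3), as in the earlier work. Second, the higher conformal families, which carry the shape parameters of the distribution amplitudes, are not included, and we have made no fit to data. Their contributions are additive and are known at $O(\alpha_s)$ through twist four for the Ioffe current [5]. To combine them with (18), their moments must be converted from the $\overline{\rm MS}$ basis to the conformal one, which differs at $O(\alpha_s)$ [13]. For the same reason, (18) should not be compared term by term with an $\overline{\rm MS}$ calculation that uses asymptotic amplitudes. Third, the two-gluon exchange that dominates as $Q^2\to\infty$ enters at $O(\alpha_s^2)$ and remains to be calculated in this framework.
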